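# Counting the unstable eigenvalues of unidirectional Euler flows on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latushkin, Li and Stanislavova bounded the number of unstable eigenvalues of a sinusoidal Euler flow by the number of lattice points in a disc. We prove an exact formula, on every flat torus, for all nondegenerate periodic profiles $U$ for which the sign of $U''$ is a function of $U$. Any number of inflection values and extrema is allowed. The disc is replaced by one region for each inflection value, and lattice points are counted with alternating signs. Without the sign condition even finiteness fails: there is a smooth profile, $C^2$-close to $\sin y$ and with only two inflection points, that has infinitely many unstable eigenvalues at a single wavenumber.

## 1. Introduction

Let $\mathbb T=\mathbb R^2/\Lambda$ be a flat torus and $\Lambda^*$ its lattice of wave vectors. Fix $p\in\Lambda^*\setminus\{0\}$, not necessarily primitive. After a rotation and a dilation, $p=(0,1)$. A nonconstant real $2\pi$-periodic function $U\in C^2$ defines a steady Euler flow $(U(y),0)$. The linearized vorticity operator is
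$$L=-U\partial_x+U''\partial_x\Delta^{-1},$$
acting on the space $L^2_0(\mathbb T)$ of mean-zero functions. Let $N$ be the number of eigenvalues of $L$ with positive real part, counted with algebraic multiplicity.

### Known results

For $U=\cos y$, let $\varkappa$ be the number of points of $\Lambda^*\setminus\mathbb Rp$ in the open disc of radius $|p|$.

- Latushkin, Li and Stanislavova [LLS] proved on the square torus that $L$ has at most $2\varkappa$ nonimaginary eigenvalues, that is, $N\le\varkappa$.
- Dullin and Marangell [DM] proved equality when $p$ is primitive.
- Lin and Xu [LX], using the index theory of Lin and Zeng [LZ], found an exact count for the class $\mathcal K^+$ in a channel or on a rectangular torus. These profiles have a *single* inflection value $c_1$, and $-U''/(U-c_1)>0$.
- For *several* inflection values, Lin [L] gave sufficient conditions for instability. Hirota, Morrison and Hattori [HMH] obtained a necessary and sufficient condition, and a signed count, for analytic *strictly monotone* channel flows. They single out monotonicity as the hypothesis they do not expect to relax easily.

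A periodic profile is never monotone, and I know of no previous exact count for periodic profiles with several inflection values. For general non-monotone profiles, Beekie, Chen and Jia [BCJ] note that even the possible accumulation points of the discrete spectrum appear to have no simple description.

### New results

**Definition.** The profile $U$ is *coherent* if
$$U''=-\rho\,Q(U),\qquad Q(c)=\prod_{j=1}^m(c-c_j),\tag{1}$$
where $\min U<c_1<\dots<c_m<\max U$ and $\rho$ is continuous, positive and periodic.

This is a nondegenerate form of Lin's class $\mathcal F$ [L]. A profile $U\in C^3$ is coherent whenever

1. the zeros of $U'$ and of $U''$ are simple, and
2. $U(y)=U(\tilde y)$ implies $\operatorname{sign}U''(y)=\operatorname{sign}U''(\tilde y)$.

Indeed, $\operatorname{sign}U''$ is then a function of $U$ that is negative at $\max U$ and changes exactly at the inflection values $c_j$. The quotient $-U''/Q(U)$ is continuous and positive by l'Hôpital's rule.

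Condition 2 holds for every even profile that is monotone on $[0,\pi]$. For example, $\cos y+a\cos3y$ is coherent with $m=3$ for $1/27<a<1/3$.

For coherent $U$ put
$$Q_j(c)=\frac{Q(c)}{c-c_j},\qquad V_j=\frac{U''}{U-c_j}=-\rho\,Q_j(U),\qquad h_j=-\partial_y^2+V_j .$$
The potentials $V_j$ are continuous. Since $h_j(U-c_j)=0$, the zeros of $U-c_j$ are simple. By (1), all critical points of $U$ are therefore nondegenerate. Evaluating (1) at a global minimum shows that $m$ is odd, so
$$\operatorname{sign}Q_j(c_j)=(-1)^{j-1}.\tag{2}$$

Let
$$\mathcal H_\theta=\{w\in L^2_{\rm loc}(\mathbb R):w(y+2\pi)=e^{2\pi i\theta}w(y)\}.$$
List the points $\xi_0,\xi_1,\dots$ of $\theta+\mathbb Z$ by increasing modulus, with the negative one first in a tie. Let $E_j(\xi_0)\le E_j(\xi_1)\le\cdots$ be the eigenvalues of the self-adjoint Hill operator $h_j$ on $\mathcal H_\theta$. This defines the usual dispersion function $E_j:\mathbb R\to\mathbb R$. We use three standard facts from Floquet theory [E] and min–max:

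- $E_j(\xi)<E_j(\xi')$ if $|\xi|<|\xi'|$;
- $E_j(\xi)\ge\xi^2+\min V_j$;
- for an integer $l\ge0$, real periodic eigenfunctions with eigenvalue $E_j(\pm l)$ have exactly $2l$ zeros per period.

Define the bounded regions
$$D_j=\begin{cases}\{(k,\xi):k\ne0,\ k^2+E_j(\xi)<0\},&j\text{ odd},\\[2pt] \{(k,\xi):k\ne0,\ k^2+E_j(\xi)\le0\},&j\text{ even}.\end{cases}$$

**Theorem 1.** *Let $U$ be coherent.*

*(a) The spectrum of $L$ off $i\mathbb R$ consists of exactly $2N$ eigenvalues, counted with algebraic multiplicity, and*
$$\boxed{\,N=\sum_{j=1}^m(-1)^{j-1}\,\#(\Lambda^*\cap D_j).\,}\tag{3}$$

*(b) On the spectral complement of these eigenvalues, $\|e^{tL}\|\le C(1+|t|)$ for $t\in\mathbb R$. The group is bounded there if and only if $k^2+E_j(\xi)\neq0$ for all $j$ and all $(k,\xi)\in\Lambda^*$ with $k\ne0$.*

No genericity of the lattice and no spectral hypothesis is assumed. For $U=\cos y$ we have $m=1$ and $E_1(\xi)=\xi^2-1$, so (3) reads $N=\varkappa$ for every torus and every $p$. The count for $m=1$ is essentially that of [DM, LX]. The new case is $m\ge3$.

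**Corollary 2.** *Let $U$ be coherent. The number of unstable eigenvalues of the flow $(U(ny),0)$ on $\mathbb T$ is*
$$\frac{\mathcal A}{\operatorname{covol}\Lambda^*}\,n^2+O(n),\qquad\text{where}\quad \mathcal A=\sum_j(-1)^{j-1}\operatorname{area}(D_j)>0 .$$

The second theorem shows that condition 2 cannot be dropped.

**Theorem 3.** *For every $\varepsilon>0$ there is a $2\pi$-periodic $U\in C^\infty$ with $\|U-\sin\|_{C^2}<\varepsilon$ such that:*

- *$U'$ and $U''$ each have exactly two zeros per period, all simple;*
- *on $\mathbb R^2/2\pi\mathbb Z^2$, the operator $L$ has infinitely many distinct eigenvalues with positive real part and eigenfunctions of the form $e^{ix}w(y)$.*

*The corresponding phase speeds accumulate at a value of $U$ that is neither a critical value nor an inflection value. Among trigonometric polynomials that are $\varepsilon$-close to $\sin$ in $C^2$ and have the first property, $N$ is unbounded.*

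**Sources of the ideas.** The use of Pontryagin spaces comes from [LLS]. Conserved forms built from a polynomial in the Rayleigh operator appear in Barston [B] and in [HMH]. Here we renormalize such a form so that it becomes the identity plus a compact operator, and compute its index algebraically. This avoids boundary values of the resolvent, and with them the need for monotonicity. Theorem 3 is in the spirit of Pavlov's non-self-adjoint Schrödinger operators with infinitely many eigenvalues [Pa], but its proof does not use his results.

## 2. Slices and real eigenvalues

In Sections 2–4, $U$ is coherent. As in [LLS], split $\Lambda^*$ into *slices* $\{k\}\times(\theta+\mathbb Z)$. Each slice corresponds to the invariant space of functions $e^{ikx}w(y)$ with $w\in\mathcal H_\theta$. If $k=0$, then $L$ vanishes on it. Otherwise $L$ acts as $-ikA$, where
$$A=U+U''G,\qquad G=(k^2-\partial_y^2)^{-1}.$$

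Fix $k\ne0$ and $\theta$. Give $\mathcal H_\theta$ the equivalent inner product $(v,w)=\int_0^{2\pi}v\bar w\,\rho^{-1}dy$. Then $K=\rho G$ is compact, self-adjoint and strictly positive, and
$$A=U-Q(U)K,\qquad A-c_j=(U-c_j)\bigl(I-Q_j(U)K\bigr).\tag{4}$$
By the analytic Fredholm theorem, the nonreal spectrum of $A$ consists of isolated eigenvalues of finite multiplicity. The equation $Aw=cw$ is Rayleigh's equation for $\varphi=Gw$:
$$(U-c)(k^2\varphi-\varphi'')+U''\varphi=0.\tag{5}$$

The next lemma uses a classical comparison identity; see [HMH, LX].

**Lemma 4.** *Let $c\in\mathbb R$, and let $\varphi\in\mathcal H_\theta\cap H^2_{\rm loc}$ solve (5). If $\varphi/(U-c)\in L^2_{\rm loc}$, then $\varphi=0$.*

*Proof.* Put $f=U-c$ and $\Theta=\operatorname{Re}(\varphi'\bar\varphi)-(f'/f)|\varphi|^2$. Where $f\ne0$, equation (5) gives
$$\Theta'=|\varphi'-f'\varphi/f|^2+k^2|\varphi|^2 .$$
If $f$ has no zero, then $\Theta$ is periodic, so $\varphi=0$.

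Otherwise, each zero $y_*$ of $f$ has order one or two, so $f'/f=O(|y-y_*|^{-1})$. The hypothesis forces $\varphi(y_*)=0$. Since $\varphi\in C^1$, it follows that $\Theta\to0$ at $y_*$. Integrating $\Theta'$ between consecutive zeros of $f$ gives $\varphi=0$. ∎

**Lemma 5.** *(a) Every real eigenvalue of $A$ is one of the $c_j$.*

*(b) $\ker(A-c_j)^2=\ker(A-c_j)$.*

*(c) $\ker(A^*-c_j)=0$.*

*Proof.* (a) Let $Aw=cw$ with $c$ real and $Q(c)\ne0$, and put $\varphi=Gw$. Then $(U-c)w=-U''\varphi$, and $U''\neq0$ at the zeros of $U-c$. So $\varphi/(U-c)\in L^2_{\rm loc}$, and Lemma 4 gives $w=0$.

(b) Let $w=(A-c_j)v$ and $(A-c_j)w=0$, and put $\varphi=Gw$. By (4), $w/(U-c_j)\in L^2_{\rm loc}$ and $w=\rho Q_j(U)\varphi$. Since $Q_j(c_j)\ne0$, Lemma 4 again gives $w=0$.

(c) Let $(A^*-c_j)v=0$. Put $g=(U-c_j)v$ and $\varphi=GQ_j(U)g$. The adjoint of (4) gives $g=KQ_j(U)g=\rho\varphi$. Hence $(h_j+k^2)\varphi=0$ and $\varphi/(U-c_j)=v/\rho$. Lemma 4 gives $v=0$. ∎

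## 3. A conserved form and its index

For real $\tau$ let $A_\tau=U-\tau Q(U)K$, so that $A_1=A$.

**Lemma 6.** *There are self-adjoint operators $S_\tau$, polynomial in $\tau$, such that $S_0=I$, the difference $S_\tau-I$ is compact, and*
$$Q(A_\tau)=Q(U)S_\tau,\qquad S_\tau A_\tau=A_\tau^*S_\tau .$$

*Proof.* Write $Q(c)=\sum q_nc^n$. The identity $A_\tau^n-U^n=\sum_{l=0}^{n-1}U^l(A_\tau-U)A_\tau^{n-1-l}$ gives $Q(A_\tau)=Q(U)S_\tau$ with
$$S_\tau=I-\tau\sum_{n=1}^m q_n\sum_{l=0}^{n-1}U^lKA_\tau^{n-1-l}.\tag{6}$$
Since $A_\tau Q(U)=Q(U)A_\tau^*$, every real polynomial $P$ satisfies
$$P(A_\tau)Q(U)=Q(U)P(A_\tau^*).\tag{7}$$
Thus $Q(U)S_\tau Q(U)=Q(A_\tau)Q(U)$ is self-adjoint. Multiplication by $Q(U)$ is self-adjoint and injective, so it has dense range. Hence $S_\tau$ is self-adjoint. Finally,
$$Q(U)S_\tau A_\tau=A_\tau Q(A_\tau)=A_\tau Q(U)S_\tau=Q(U)A_\tau^*S_\tau,$$
and we may cancel $Q(U)$. ∎

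Let $n^-(\cdot)$ denote the number of negative eigenvalues of a self-adjoint operator. Put $S=S_1$ and
$$\nu=\nu(k,\theta)=\sum_j(-1)^{j-1}\#\{\xi\in\theta+\mathbb Z:(k,\xi)\in D_j\}.$$

**Lemma 7.** $n^-(S)=\nu$.

*Proof.* We follow the eigenvalues of $S_\tau$ through zero as $\tau$ goes from $0$ to $1$.

*Kernels.* The roots of $Q$ are simple, so
$$\ker S_\tau=\ker Q(A_\tau)=\bigoplus_jZ_j(\tau),\qquad Z_j(\tau)=\ker(A_\tau-c_j)=\ker(I+\tau V_jG).$$
For $\tau>0$, the dimension $d_j(\tau)$ of $Z_j(\tau)$ is the multiplicity of $1/\tau$ as an eigenvalue of the compact self-adjoint operator $-G^{1/2}V_jG^{1/2}$. In particular, $\ker S_\tau\ne0$ for only finitely many $\tau\in[0,1]$.

The substitution $\varphi=G^{1/2}v$ turns the quadratic form of $h_j+k^2$ into that of $I+G^{1/2}V_jG^{1/2}$. Therefore
$$\begin{aligned}\sum_{0<\tau<1}d_j(\tau)&=\#\{\xi\in\theta+\mathbb Z:k^2+E_j(\xi)<0\},\\ \sum_{0<\tau\le1}d_j(\tau)&=\#\{\xi\in\theta+\mathbb Z:k^2+E_j(\xi)\le0\}.\end{aligned}\tag{8}$$

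*Direction of crossing.* Let $w\in Z_j(\tau)$. Differentiate the operator identity $Q(U)S_\tau=Q_j(A_\tau)(A_\tau-c_j)$ in $\tau$ and apply the result to $w$. By (7),
$$Q(U)\dot S_\tau w=-Q_j(A_\tau)Q(U)Kw=-Q(U)Q_j(A_\tau^*)Kw .$$
So for $v\in Z_l(\tau)$,
$$(\dot S_\tau w,v)=-(Kw,Q_j(A_\tau)v)=-Q_j(c_l)\,(Kw,v).$$
This vanishes if $l\neq j$. The form $(\dot S_\tau\cdot,\cdot)$ on $\ker S_\tau$ is thus block diagonal. By (2), it is negative definite on $Z_j(\tau)$ for odd $j$ and positive definite for even $j$.

*Counting.* By Rellich's perturbation theorem [K, Chs. II, VII], the eigenvalues of $S_\tau$ passing through zero are analytic in $\tau$, and their slopes are the eigenvalues of this form. Hence, for small $\eta>0$,
$$n^-(S_{\tau+\eta})=n^-(S_\tau)+\sum_{j\text{ odd}}d_j(\tau),\qquad n^-(S_{\tau-\eta})=n^-(S_\tau)+\sum_{j\text{ even}}d_j(\tau).$$
Starting from $n^-(S_0)=0$, we obtain
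$$n^-(S_1)=\sum_{j\text{ odd}}\ \sum_{0<\tau<1}d_j(\tau)-\sum_{j\text{ even}}\ \sum_{0<\tau\le1}d_j(\tau).$$
By (8), this equals $\nu$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

We use the following result [Po, AI].

**Pontryagin's theorem.** *Let $J$ be a bounded, boundedly invertible, self-adjoint operator on a Hilbert space, with $n^-(J)=\nu<\infty$. Every bounded operator that is symmetric for $(J\cdot,\cdot)$ has a $\nu$-dimensional invariant subspace on which its spectrum lies in the closed upper half-plane.*

Let $X_\pm$ be the sum of the generalized eigenspaces of $A$ with $\pm\operatorname{Im}c>0$.

**Proposition 8.** $\dim X_+=\dim X_-=\nu$.

*Proof.* The form $[v,w]=(Sv,w)$ descends to $\Pi=\mathcal H_\theta/\ker S$. Since $S-I$ is compact, it is given there by a boundedly invertible operator, which has $\nu$ negative eigenvalues by Lemma 7. By Lemma 6, $A$ induces an operator $\hat A$ on $\Pi$ that is symmetric for this form.

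Generalized eigenspaces for eigenvalues $c,c'$ with $c\ne\overline{c'}$ are $[\cdot,\cdot]$-orthogonal. So the form vanishes on $X_+$. Also $X_+\cap\ker S=0$, because $Q(A)$ is injective on $X_+$. A subspace of $\Pi$ on which the form vanishes meets the positive spectral subspace trivially, so it has dimension at most $\nu$. Thus $\dim X_+\le\nu$.

Next, $\hat A$ has no real eigenvalue. Suppose $c$ is real and $(A-c)w\in\ker S$. Then $(A-c)Q(A)w=0$, so $w$ is a sum of generalized eigenvectors of $A$ with real eigenvalues. By Lemma 5(a,b), $w\in\ker Q(A)=\ker S$.

Pontryagin's theorem now gives a $\nu$-dimensional invariant subspace of $\hat A$ with spectrum in the *open* upper half-plane. Its preimage in $\mathcal H_\theta$ is a finite-dimensional invariant subspace, on which $A$ has $\nu$ eigenvalues in that half-plane. Hence $\dim X_+\ge\nu$.

The same argument for $-A$ treats $X_-$. ∎

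**Proof of Theorem 1.** First consider one slice with $k\ne0$. Let $X=X_+\oplus X_-$, and let $Y$ be the kernel of the Riesz projection onto $X$. The spectrum of $A|_Y$ is real and that of $A|_X$ is nonreal. So the relation $SA=A^*S$ makes $X$ and $Y$ orthogonal for $[\cdot,\cdot]$.

Since $\ker S\subset Y$, the form is nondegenerate on $X$. It vanishes on the $\nu$-dimensional spaces $X_\pm$, so its signature on $X$ is $(\nu,\nu)$. As $n^-(S)=\nu$, the form is nonnegative on $Y$. By Cauchy–Schwarz, its null space in $Y$ is $\ker S$. Because $S-I$ is compact, it defines an equivalent norm on $Y/\ker S$.

The group $e^{-iktA}$ preserves the form, so it is bounded on $Y/\ker S$. It is also bounded on $\ker S=\bigoplus_j\ker(A-c_j)$. Duhamel's formula for a block triangular generator gives
$$\|e^{-iktA}|_Y\|\le C(1+|t|),$$
and the group is bounded on $Y$ if $\ker S=0$.

Conversely, suppose the group is bounded on $Y$. The mean ergodic theorem gives
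$$Y=\ker(A-c_j)\oplus\overline{(A-c_j)Y}.$$
By Lemma 5(c), $(A-c_j)Y$ is dense in $Y$. Hence $\ker(A-c_j)=0$ for all $j$, that is, $\ker S=0$. By (8), this is equivalent to $k^2+E_j(\xi)\ne0$ for all $j$ and all $\xi\in\theta+\mathbb Z$.

Now sum over the slices. We have $\|K\|\le k^{-2}\max\rho$. By (6), there is $k_0$, independent of $\theta$, such that $\frac12\le S\le\frac32$ for $|k|\ge k_0$. On these slices $\nu=0$ and $\|e^{-iktA}\|\le\sqrt3$. Only finitely many slices have $|k|<k_0$.

It follows that $L^2_0(\mathbb T)$ is the direct sum of the finite-dimensional space $\bigoplus X$ and an invariant complement on which the assertions of (b) hold. The growth bound places the spectrum of $L$ on this complement in $i\mathbb R$. By Proposition 8, each slice contributes $\nu$ eigenvalues $-ikc$ to each of the open right and left half-planes. Summing $\nu$ over the slices gives (3). ∎

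**Proof of Corollary 2.** Dilation by $n$ turns the flow into $(U(y),0)$ with wave lattice $\Lambda^*/n$. The boundary of $D_j$ lies in finitely many bounded monotone curves, so it has finite length. Formula (3) and elementary lattice point counting give the asymptotics.

It remains to show that $\mathcal A>0$. We have $\mathcal A=\int_0^1\int_{\mathbb R}\nu(k,\theta)\,dk\,d\theta$, and $\nu\ge0$ by Lemma 7. Let $z_j$ be the number of zeros of $U-c_j$ per period, and put $z_0=z_{m+1}=0$.

Since $h_j(U-c_j)=0$, one of the numbers $E_j(\pm z_j/2)$ is zero. For $0<\theta<1$, it follows that $E_j$ is negative at exactly $z_j$ points of $\theta+\mathbb Z$ and positive at the others. Hence $\nu(k,\theta)=\sum_j(-1)^{j-1}z_j$ for small $k\neq0$.

This sum is the number of critical points of $U$ per period. To see this, put $c_0=-\infty$ and $c_{m+1}=\infty$. By (1), the critical points with values in $(c_j,c_{j+1})$ are all maxima if $j$ is odd, and all minima if $j$ is even. There are therefore $(-1)^{j-1}(z_j-z_{j+1})/2$ of them, and summing over $0\le j\le m$ proves the claim.

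So for each $\theta\in(0,1)$ we have $\nu\ge2$ on an interval of $k$, and $\mathcal A>0$. ∎

## 5. Proof of Theorem 3

Take $k=1$ and $\theta=0$. Rayleigh's equation becomes
$$\varphi''=\Bigl(1+\frac{U''}{U-c}\Bigr)\varphi.\tag{9}$$
For $\operatorname{Im}c>0$, let $F_U(c)$ be the trace of its monodromy matrix minus $2$. The monodromy has determinant one. So each zero of $F_U$ gives a periodic solution, and hence an eigenvalue $-ic$ of $L$ with positive real part.

The function $F_U$ is holomorphic and depends continuously on $U\in C^2$, locally uniformly in $c$. It is not identically zero, since it tends to $2\cosh2\pi-2$ as $c\to\infty$.

We will make $F_U$ vanish to higher and higher order at the boundary point $c=0$. Each step will also create a zero in the upper half-plane.

### 5.1. Continuation to $c=0$

Call a smooth periodic $U$ *admissible* if it has exactly two zeros $y_0<y_1$ per period, with $U'(y_0)>0>U'(y_1)$, and is real-analytic near both.

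Let $\Gamma$ be the real line with small semicircular detours below $y_0+2\pi\mathbb Z$ and above $y_1+2\pi\mathbb Z$. On the enclosed half-discs, $\operatorname{Im}U\le0$. So for $\operatorname{Im}c>0$ the monodromy may be computed along $\Gamma$. Since $U\ne0$ on $\Gamma$, this continues $F_U$ holomorphically to a neighbourhood of $0$.

For small $c$, let $y_c$ be the solution of $U(y_c)=c$ near $y_0$, and put $z=y-y_c$. The Frobenius method gives solutions of (9) of the form
$$\varphi_1=zP_1(z,c),\qquad\varphi_2=P_2(z,c)+\beta(c)\,\varphi_1\log z.\tag{10}$$
Here $P_1,P_2,\beta$ are holomorphic near the origin, $P_1(0,c)=P_2(0,c)=1$, and the logarithm is cut along the positive imaginary axis. The Wronskian $\varphi_1'\varphi_2-\varphi_1\varphi_2'$ equals $1$.

Continue these solutions along $\Gamma$ and write
$$\varphi_l(y+2\pi)=M_{1l}(c)\varphi_1(y)+M_{2l}(c)\varphi_2(y).$$
The matrix $M(c)$ is holomorphic near $0$, and $F_U=\operatorname{tr}M-2$. Put
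$$b(U)=M_{21}(0).$$
This is the Wronskian of $\varphi_1$ and $\varphi_1(\cdot+2\pi)$ at $c=0$. For $U=\sin$ we have $\varphi_1=y$, so $b(\sin)=2\pi$.

The number $b(U)$ is continuous under admissible perturbations that are $C^2$-small on $\mathbb R$ and on a fixed detour around $y_1$. Indeed, at $c=0$ and for real $y$ near $y_0$, the function $\chi=\varphi_1/(y-y_0)$ satisfies
$$\chi(y)=1+\int_{y_0}^y\frac{y-t}{y-y_0}\,g(t)\chi(t)\,dt,\qquad \varphi_1'(y)=1+\int_{y_0}^y g\chi\,dt,$$
where $g(t)=(t-y_0)(1+U''(t)/U(t))$. Near $y_0$, the function $g$ is bounded and depends continuously on $U\in C^2$ in the supremum norm. By Gronwall's inequality, so do $\varphi_1$ and $\varphi_1'$. On the rest of the contour the equation is regular.

### 5.2. The starting profile

**Lemma 9.** *Arbitrarily close to $\sin$ in $C^3$ there is an admissible $U_1$ with $F_{U_1}(0)=0$ and $b(U_1)\ne0$, such that $U_1''\ne0$ at both zeros of $U_1$.*

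*Proof.* For small real $\sigma,\mu,\kappa$, let
$$U=\sin y+\sigma\cos3y+\mu\sin3y-\kappa.$$
This profile is admissible, and we may use one fixed contour $\Gamma$ passing below $0$ and above $\pi$. At $c=0$ the coefficient in (9) is
$$V=-\frac{8\sigma\cos3y+8\mu\sin3y+\kappa}{U}.$$
One Picard iteration gives $F_U(0)=2\pi\int V\,dy+O(\sup_\Gamma|V|^2)$, where the integral is over one period of $\Gamma$. Over that period,
$$\int\frac{dy}{\sin y}=2\pi i,\qquad\int\frac{\sin3y}{\sin y}\,dy=2\pi,\qquad\int\frac{\cos3y}{\sin y}\,dy=0 .$$
Hence
$$F_U(0)=-4\pi^2(8\mu+i\kappa)+O(\sigma^2+\mu^2+\kappa^2).$$
This function is analytic in the parameters. The implicit function theorem gives real $\mu(\sigma),\kappa(\sigma)=O(\sigma^2)$ with $F_U(0)=0$.

At the zeros $y_0=O(\sigma)$ and $y_1=\pi+O(\sigma)$ we have $U''=U''+U=\mp8\sigma+O(\sigma^2)$. Also $b(U)\to2\pi$ as $\sigma\to0$. So any small $\sigma\ne0$ works. ∎

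### 5.3. The inductive step

**Lemma 10.** *Let $U$ be admissible with $b(U)\ne0$, and suppose $F_U$ vanishes at $0$ to order at least $n\ge1$. For every $\eta>0$ there is an admissible $\tilde U$, with the same zeros as $U$, such that:*

1. *$\tilde U-U$ is supported within distance $\eta$ of $y_0+2\pi\mathbb Z$, and $\|\tilde U-U\|_{C^{n+1}}<\eta$;*
2. *$b(\tilde U)\ne0$, and $F_{\tilde U}$ vanishes at $0$ to order at least $n+1$;*
3. *$F_{\tilde U}$ has a zero in $i(0,\eta)$.*

*Proof.* Put $a=U'(y_0)$ and $b=b(U)$. Write $F_U(c)=dc^n+O(c^{n+1})$, where $d$ may be zero.

Let $\mathcal R$ be the space of real $R\in C_c^\infty(-3,3)$ that are polynomial on $[-2,2]$ and satisfy $R(0)=R'(0)=0$. For $R\in\mathcal R$ and small $\delta>0$, set
$$\tilde U=U+r,\qquad r(y)=\delta^{n+2}R\Bigl(\frac{y-y_0}{\delta}\Bigr),$$
with $r$ extended periodically. All estimates below are uniform for $R$ in a bounded subset of a finite-dimensional subspace of $\mathcal R$.

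We have $\|r\|_{C^{n+1}}=O(\delta)$. So for small $\delta$, the profile $\tilde U$ is admissible with the same zeros, property 1 holds, and $b(\tilde U)\neq0$ by §5.1.

*Step 1: the rescaled function.* Let $\gamma$ be the segment $[-3,3]$ with $[-1,1]$ replaced by the lower unit semicircle. Define
$$C_R(\zeta)=\int_\gamma\frac{R''(s)}{as-\zeta}\,ds.$$
We claim that, as $\delta\to0$,
$$\delta^{-n}F_{\tilde U}(\delta\zeta)\longrightarrow d\zeta^n+b\,C_R(\zeta)\quad\text{uniformly for }|\zeta|\le a/2.\tag{11}$$

In the disc $|y-y_0|<2\delta$, the function $\tilde U$ is holomorphic with $\tilde U'=a+O(\delta)$. So we may take $y_0+\delta\gamma$ as the part of the contour near $y_0$. For $c=\delta\zeta$ and $y=y_0+\delta s$ with $s\in\gamma$, both $U-c$ and $\tilde U-c$ equal $\delta(as-\zeta)+O(\delta^2)$, and $|as-\zeta|\ge a/2$. For small $\delta$ they do not vanish on the rest of the contour either.

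Replacing $U$ by $\tilde U$ adds to the coefficient in (9) the term
$$W=\frac{r''}{\tilde U-c}-\frac{U''r}{(U-c)(\tilde U-c)}=\delta^{n-1}\Bigl(\frac{R''(s)}{as-\zeta}+O(\delta)\Bigr)$$
on $y_0+\delta\gamma$, and changes nothing elsewhere in the period.

Write a solution of the new equation as $\varphi=\alpha_1\varphi_1+\alpha_2\varphi_2$ with $\varphi'=\alpha_1\varphi_1'+\alpha_2\varphi_2'$, using the solutions (10) of the old one. Then
$$\alpha'=W\begin{pmatrix}\varphi_1\varphi_2&\varphi_2^2\\-\varphi_1^2&-\varphi_1\varphi_2\end{pmatrix}\alpha .$$
On $y_0+\delta\gamma$ we have $\varphi_1=O(\delta)$, $\varphi_2=1+O(\delta|\log\delta|)$ and $\int|W|\,|dy|=O(\delta^n)$. The transfer matrix of this system across the arc is therefore
$$T=I+\delta^nC_R(\zeta)\begin{pmatrix}0&1\\0&0\end{pmatrix}+o(\delta^n).$$
The new monodromy matrix is $M(c)T$. Taking its trace gives
$$F_{\tilde U}(c)=F_U(c)+\delta^nM_{21}(c)C_R(\zeta)+o(\delta^n),$$
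which proves (11).

*Step 2: interpolation.* For $f$ holomorphic in $|\zeta|<a/2$, put
$$\mathcal Jf=\bigl(f(0),f'(0),\dots,f^{(n)}(0),f(ia/4)\bigr)\in\mathbb C^{n+2}.$$
We show that the real-linear map $R\mapsto\mathcal JC_R$ from $\mathcal R$ to $\mathbb C^{n+2}$ is onto.

For small real $\zeta$, the half-residue formula gives $\operatorname{Im}C_R(\zeta)=(\pi/a)R''(\zeta/a)$. So the imaginary parts of the first $n+1$ coordinates can be prescribed by choosing the polynomial part of $R$.

For $R\in C_c^\infty(2,3)$ these imaginary parts vanish, and
$$C_R(\zeta)=2a^2\int_2^3\frac{R(s)}{(as-\zeta)^3}\,ds.$$
The other $n+3$ real coordinates are then nonzero multiples of the integrals of $R$ against
$$s^{-3},\ \dots,\ s^{-n-3},\quad\operatorname{Re}\,(s-i/4)^{-3},\quad\operatorname{Im}\,(s-i/4)^{-3}.$$
These rational functions are linearly independent, as their poles show. So the remaining coordinates can be adjusted arbitrarily, and the map is onto.

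*Step 3: an exact solution.* Choose a subspace $\mathcal R_0\subset\mathcal R$ on which $R\mapsto \mathcal JC_R$ is an isomorphism. Since $b\neq0$, the map
$$\Phi(R)=\mathcal J(d\zeta^n+bC_R)$$
is a real-affine isomorphism from $\mathcal R_0$ to $\mathbb C^{n+2}$. Let $R_0$ be its zero.

By (11) and Cauchy's estimates, the continuous maps $\Phi_\delta(R)=\mathcal J\bigl(\delta^{-n}F_{\tilde U}(\delta\,\cdot)\bigr)$ converge to $\Phi$ uniformly on a closed ball around $R_0$. By Brouwer's theorem, $\Phi_\delta$ has a zero in that ball for all small $\delta$. For this choice of $R$, the function $F_{\tilde U}$ vanishes to order at least $n+1$ at $0$, and it also vanishes at $ia\delta/4$. ∎

### 5.4. Passing to the limit

Take $U_1$ from Lemma 9 so close to $\sin$ that $\|U_1-\sin\|_{C^2}<\varepsilon/2$ and that $U_1'$ and $U_1''$ each have exactly two zeros per period, all simple. Choose a closed interval $I_0$ centred at $y_0$ and a number $0<\eta<\varepsilon/2$ such that $|U_1'|>\eta$ and $|U_1''|>\eta$ on $I_0$.

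Apply Lemma 10 repeatedly to obtain $U_2,U_3,\dots$, with $U_{n+1}-U_n$ supported in $I_0+2\pi\mathbb Z$ and
$$\|U_{n+1}-U_n\|_{C^{n+1}}<2^{-n}\eta.$$
At step $n$, take the new zero so close to $0$ that it lies outside all earlier discs. Surround it by a closed disc $B_n\subset\{\operatorname{Im}c>0,\ |c|<2^{-n}\}$, disjoint from the earlier discs, with $F_{U_{n+1}}\ne0$ on $\partial B_n$. By Rouché's theorem, there is $\eta_n>0$ such that $F_U$ has a zero in $B_n$ whenever $\|U-U_{n+1}\|_{C^2}\le\eta_n$. Require in addition that each later step $l>n$ has $C^2$ norm at most $2^{-l}\eta_n$.

The sequence converges in every $C^r$ to a smooth profile $U$ with $\|U-\sin\|_{C^2}<\varepsilon$. Neither $U'$ nor $U''$ vanishes on $I_0$, and $U=U_1$ outside $I_0+2\pi\mathbb Z$. So $U$ has the same critical points and inflection points as $U_1$, all nondegenerate.

The function $F_U$ has a zero in every $B_n$, so $L$ has infinitely many unstable eigenvalues with $k=1$. Their phase speeds tend to $0$. The profile $U$ vanishes only at $y_0$ and $y_1$ modulo $2\pi$, and $U'U''\neq0$ at both points. So $0$ is neither a critical value nor an inflection value.

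Finally, the Fourier partial sums of $U$ converge to it in $C^3$. Sufficiently high partial sums therefore have exactly two critical points and two inflection points, all nondegenerate. By Rouché's theorem they retain any prescribed finite number of the zeros of $F_U$. ∎
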